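# An extension theorem for separately holomorphic mappings with fiberwise pluripolar singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a cross, with branches of arbitrary shape, built from locally pluriregular subsets $A_j$ of connected complex manifolds $D_j$, $j=1,\dots,N$. Let $M\subset X$ be any set with pluripolar fibers; neither $M$ nor its fibers are assumed to be closed. Every mapping separately holomorphic on $X\setminus M$ extends, after a pluripolar set of fibers is discarded, to the complement of a closed pluripolar set in an explicitly described envelope $\widehat X$. We characterize the target spaces for which this holds. They include all spaces with the Hartogs extension property, quasi-projective varieties, compact Kähler manifolds and compact complex surfaces. The result generalizes the cross theorems with singularities of [Jar-Pfl 2001], [Jar-Pfl 2003a] and, for interior crosses, [Ngu-Pfl 2010].

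## 1. Introduction. Main Theorem.

Fix $N\ge2$ and connected, second countable complex manifolds $D_j$ of dimension $k_j\ge1$, $j=1,\dots,N$. "Pluripolar" always means locally pluripolar, and "q.e." means outside a pluripolar set.

For a subset $A$ of a manifold $D$, let $A^*$ be the set of points $z$ such that $u(z)\le0$ whenever $u$ is plurisubharmonic near $z$ and $u\le0$ q.e. on $A$. The set $A$ is *locally pluriregular* if $\varnothing\ne A\subset A^*$; this agrees with the usual definition. For such $A$ put
$$\omega_{A,D}:=\sup\{u\in\mathcal{PSH}(D):\ u\le1,\ u|_A\le0\}.$$

Let $A_j\subset D_j$ be locally pluriregular and let $\omega_j:=\omega_{A_j,D_j}$. For $J\subset\{1,\dots,N\}$ write $A_J:=\prod_{j\in J}A_j$ and $A^J:=\prod_{j\notin J}A_j$, and likewise $D_J$, $D^J$. Let $\mathcal J$ be a covering of $\{1,\dots,N\}$ by non-empty proper subsets. With the coordinates put back in their natural order, it defines the *cross*
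$$X:=\bigcup_{J\in\mathcal J}D_J\times A^J .$$
For $t\in[0,\infty)^N$ put
$$\rho(t):=\min\Big\{\sum_{J\in\mathcal J}\lambda_J:\ \lambda_J\ge0,\ \sum_{J\ni j}\lambda_J\ge t_j\ \ \forall j\Big\}
=\max\Big\{\sum_jy_jt_j:\ y_j\ge0,\ \sum_{j\in J}y_j\le1\ \ \forall J\Big\}.$$
The two expressions agree by linear programming duality, and $\rho$ is continuous, convex and non-decreasing. Define
$$\widehat X:=\{z\in D_1\times\dots\times D_N:\ \rho(\omega_1(z_1),\dots,\omega_N(z_N))<1\}.\tag1$$
If $\mathcal J$ consists of the singletons, then $X$ is the classical $N$-fold cross and $\widehat X=\{\sum\omega_j<1\}$. If it consists of all $k$-element sets, then $X$ is the $(N,k)$-cross and $\widehat X=\{\sum\omega_j<k\}$.

Pluripolar sets $\Sigma_J\subset A^J$ determine a *generalized cross* $T\subset X$, the union of the *leaves* $D_J\times\{a\}$, $J\in\mathcal J$, $a\in A^J\setminus\Sigma_J$. The *fibers* of a set $M\subset T$ are its traces $M_{J,a}:=\{z\in D_J:(z,a)\in M\}$ on these leaves.

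Let $Z$ be a complex space (reduced, irreducible, second countable). A mapping $f:T\setminus M\to Z$ is *separately holomorphic*, written $f\in\mathcal O_s(T\setminus M,Z)$, if on each leaf $f(\cdot,a)$ is the restriction of a mapping holomorphic in a neighborhood of $D_J\setminus M_{J,a}$. For closed fibers this is the usual notion.

Let $\mathcal Q(\Omega,Z)$ denote the set of mappings into $Z$ that are holomorphic outside a closed pluripolar subset of the manifold $\Omega$. Such an $F$ is always continued to every point where this is possible. These points are called *regular*, and the remaining ones form the *singular set* $S(F)$.

Let $\Delta$ be the unit disc. A *Hartogs figure* is a domain
$$H=\{z\in\Delta^n:\ \max_{j<n}|z_j|<r\ \text{ or }\ |z_n|>1-r\},\qquad n\ge2,\ 0<r<1.$$
The space $Z$ has the *Hartogs extension property* (HEP) if holomorphic mappings $H\to Z$ always extend holomorphically to $\Delta^n$. We say that $Z$ has the *pluripolar Hartogs property* (PHP) if elements of $\mathcal Q(H,Z)$ always extend to elements of $\mathcal Q(\Delta^n,Z)$. A subset of a manifold is *thin* if, near every point of the manifold, it lies in a nowhere dense analytic set.

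**Main Theorem.** *Let $M\subset T$ be an arbitrary set with pluripolar fibers, and let $Z$ have PHP. Then for every $f\in\mathcal O_s(T\setminus M,Z)$ there are a relatively closed pluripolar set $\widehat M\subset\widehat X$ and a generalized cross $T'\subset T$ such that:*

- *$\widehat M\cap T'\subset M$;*
- *there is a unique $\widehat f\in\mathcal O(\widehat X\setminus\widehat M,Z)$ with $\widehat f=f$ on $T'\setminus M$.*

*If $Z$ has HEP (for instance, $Z=\mathbb C$), the following can be achieved in addition.*

(a) *If the fibers of $M$ are thin, then $\widehat M$ is empty or analytic of pure codimension one. If $M=\varnothing$, then $\widehat M=\varnothing$.*

(b) *If the fibers of $M$ are closed, then $\widehat M$ and $T'$ do not depend on $f$.*

(c) *If $M=M_0\cap T$ with $M_0$ relatively closed in $X$, and only mappings $f\in\mathcal O_s(X\setminus M_0,Z)$ are considered, then $T'=T$.*

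Arbitrary non-pluripolar sets $A_j$ are covered by passing to $A_j\cap A_j^*$.

The Main Theorem follows from a sharper statement, in which each leaf has its own singular set and no relation between these sets is assumed.

**Theorem 1.** *Let $Z$ have PHP. For each $J\in\mathcal J$ and q.e. $a\in A^J$ let $g_{J,a}\in\mathcal Q(D_J,Z)$ be given, regarded as a mapping on $D_J\times\{a\}$. Let $E$ be the set of points of $A_1\times\dots\times A_N$ at which two of these mappings are regular and have different values. Assume that $E_{J,a}$ is pluripolar for each $J$ and q.e. $a$. Then there is a unique $F\in\mathcal Q(\widehat X,Z)$ such that, for each $J$ and q.e. $a\in A^J$,*
$$S(F)_{J,a}=S(g_{J,a}),\qquad F(\cdot,a)=g_{J,a}.$$

The hypothesis on the target is the weakest possible, and it is widely satisfied.

**Theorem 2.** (a) *If the first assertion of the Main Theorem holds for a space $Z$, then $Z$ has PHP.*

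(b) *Spaces with HEP, compact Kähler manifolds and compact complex surfaces have PHP. The property passes to closed subspaces and to their complements. In particular, quasi-projective varieties have PHP.*

Theorem 1 and the Main Theorem are proved in Sections 3 (open crosses), 4 (two-fold crosses) and 5 (the general case). Theorem 2 is proved in Section 6.

**Remark.** (a) $M=\varnothing$: For classical crosses and HEP targets see [Ale-Zer 2001] and, on arbitrary manifolds, [Ngu 2005]. The $(N,k)$-crosses come from [Jar-Pfl 2010]. Crosses of general shape were introduced in [Lew 2012], where the envelope is constructed recursively and a description in terms of the $\omega_j$ is sought. Formula (1) gives one in all cases. For example, for $\mathcal J=\{\{2,3,4\},\{1,2\},\{1,3\},\{1,4\}\}$ it reads
$$2\omega_1+\omega_2+\omega_3+\omega_4<3,\qquad \omega_1+\omega_i+\omega_j<2\quad(2\le i<j\le4).$$
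(Example 1.1 in the arXiv version of [Lew 2012] lists only the first inequality. The others also hold on $X$, hence on its envelope.)

(b) $M$ relatively closed: The Main Theorem of [Jar-Pfl 2001] treats functions on classical crosses in pseudoconvex domains, with $M$ analytic near $X$. Closed sets with pluripolar or thin fibers, in Euclidean or Riemann domains of holomorphy, are treated in [Jar-Pfl 2003a], [Jar-Pfl 2007], [Jar-Pfl 2011], building on [Chi-Sad 1988]. See also [Jar-Pfl 2003b] for meromorphic functions, [Zaj 2011] for $(N,k)$-crosses, and [Lew 2012] for general crosses with analytic $M$ and compact $A_j$. Two-fold crosses in arbitrary manifolds with HEP targets are treated in [Ngu-Pfl 2010]; that paper also covers boundary crosses, which we do not consider. The supplementary assertions of [Jar-Pfl 2001] on the position of $\widehat M$ follow from those stated above, by [Jar-Pfl 2009].

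(c) $M$ not closed: The question whether closedness of the fibers suffices was raised in [Jar-Pfl 2006]. It was answered there for $N=2$ under the extra hypothesis that $f$ is already holomorphic on a product domain containing $A_1\times A_2$; see also [Jar-Pfl 2007]. The Main Theorem needs no hypothesis of this kind. For $M=\varnothing$ it also removes, after shrinking $T$, the continuity assumption from the theorem on generalized crosses; this problem is stated in [Jar-Pfl 2003a] and [Jar-Pfl 2009].

**Remark.** The other features of the statement are also sharp.

(a) If the $D_j$ are Stein, then $\widehat X$ is Stein, because $\rho(\omega_1,\dots,\omega_N)$ is plurisubharmonic. So $\widehat X$ is the envelope of holomorphy of $X$.

(b) Pluripolarity of the fibers cannot be relaxed. Let $X=(\Delta\times\mathbb C)\cup(\mathbb C\times\Delta)$ and $M=\Delta\times K$, where $K\subset\mathbb C\setminus\overline\Delta$ is any non-polar compact set with connected complement. The conclusion fails for $f(z,w)=g(w)$ if $\mathbb C\setminus K$ is the domain of existence of $g$.

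(c) In general $T'\ne T$. On $X=\mathbb C^2$ take $M=\{z=w\ne0\}$ and $f=z^2/(w-z)$, $f(0,0)=0$. All fibers are closed, but $(0,0)\in\widehat M\setminus M$. For an example with $M=\varnothing$, take the classical cross with $A_j=D_j=\mathbb C$, $N=3$. Omit the leaves in the first direction with $z_2=0$ and those in the second with $z_1=0$, and let $f$ be the characteristic function of $\{z_1=z_2=0\}$.

(d) If the fibers are not closed, $\widehat M$ must depend on $f$. Take $M=\{z-w\in\mathbb Q+i\mathbb Q\}\subset\mathbb C^2$ and $f=1/(z-w-c)$, $c\in\mathbb Q+i\mathbb Q$.

## 2. Auxiliary results.

We use the following standard facts freely (cf. [Bed-Tay 1982], [Jar-Pfl 2000]).

- Countable unions of pluripolar sets are pluripolar, and $A\setminus A^*$ is pluripolar.
- A set $A$ is non-pluripolar in every neighborhood of a point of $A^*$.
- Removing a pluripolar set affects neither local pluriregularity nor $\omega_{A,D}$.
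- If $P\subset D\times G$ is pluripolar (resp. thin), then so is the fiber $P_a$ for q.e. $a\in D$. In particular, products of non-pluripolar sets are non-pluripolar.
- A closed pluripolar set does not disconnect a connected manifold.

The deeper results that we quote are collected in the next theorem.

**Theorem 3.** (a) ([Ale-Zer 2001], [Ngu 2005]) *A separately holomorphic mapping from a classical $N$-fold cross $X$ in a product of balls into a space with HEP extends holomorphically to $\widehat X$.*

(b) ([Jar-Pfl 2003a], [Jar-Pfl 2007]; see [Jar-Pfl 2009], Th. 1.1) *Let $X$ be a two-fold cross in a product of balls, and let $M\subset X$ be relatively closed with pluripolar (resp. thin) fibers. Then there are a closed pluripolar (resp. proper analytic) set $\widehat M\subset\widehat X$ and a generalized cross $T'$ with $\widehat M\cap T'\subset M$, such that every $f\in\mathcal O_s(X\setminus M,\mathbb C)$ agrees on $T'\setminus M$ with a function holomorphic on $\widehat X\setminus\widehat M$.*

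(c) ([Chi 1993]; Dloussky, see [Jar-Pfl 2000], Th. 3.4.8) *Let $S$ be a closed pluripolar (resp. proper analytic) subset of a Hartogs figure $H$. Then there is a set $\widehat S\subset\Delta^n$ of the same kind, with $\widehat S\cap H\subset S$, such that all holomorphic functions on $H\setminus S$ extend to $\Delta^n\setminus\widehat S$.*

(d) ([Jar-Pfl 2000], Prop. 3.4.5) *A closed thin subset $S$ of a domain $W\subset\mathbb C^n$ contains a set $S'$, empty or analytic of pure codimension one, such that all holomorphic functions on $W\setminus S$ extend to $W\setminus S'$.*

(e) ([Pol 1993], [Ros 2003]) *Let $U\neq\varnothing$ be open in a connected manifold $D$, and let $\omega_{U,D}(z)<t$. Then there is a mapping $\varphi$ into $D$, holomorphic near $\overline\Delta$, such that $\varphi(0)=z$ and $\partial\Delta\setminus\varphi^{-1}(U)$ has normalized length less than $t$.*

(f) ([Roy 1974]) *A holomorphic embedding of a disc into an $n$-dimensional manifold, restricted to any smaller concentric disc $\Delta'$, extends to an embedding of $\Delta'\times\Delta^{n-1}$.*

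**Lemma 4.** *Let $A\subset D$ and $B\subset G$ be locally pluriregular subsets of connected manifolds. Let $\omega:=\omega_{A,D}$ and $0<c\le1$.*

(a) *The function $\omega$ is plurisubharmonic, $0\le\omega<1$, and $\omega|_A=0$. If domains $D'$ increase to $D$, then $\omega_{A\cap D',D'}\searrow\omega$.*

(b) *If $u\le c$ is plurisubharmonic on $\{\omega<c\}$ and $u|_A\le0$, then $u\le\omega$. Every component of $\{\omega<c\}$ meets $A$.*

(c) *Let $C\subset A\times B$ be such that $B\setminus C_a$ is pluripolar for q.e. $a\in A$. Then $A\times B\subset C^*$. Hence $C$ and $A\times B$ are locally pluriregular and have the same extremal functions.*

(d) *For $K\subset\{1,\dots,N\}$ put $\Omega_K(c):=\{z\in D_K:\sum_{j\in K}\omega_j(z_j)<c\}$ and $\Omega_K:=\Omega_K(1)$. Every component of $\Omega_K(c)$ meets $A_K$, and*
$$c\,\omega_{A_K,\Omega_K(c)}\le\sum_{j\in K}\omega_j .$$
*The sets $\Omega_K$, $X$, $\widehat X$ are connected, and $X\cup\Omega_{\{1,\dots,N\}}\subset\widehat X$.*

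*Proof.* (a) The upper regularization of $\omega$ vanishes q.e. on $A$, hence on $A$, so it equals $\omega$. The maximum principle gives $\omega<1$. The decreasing limit is at least $\omega$ and is a competitor for $\omega$.

(b) The function equal to $\max(u,\omega)$ on $\{\omega<c\}$ and to $\omega$ elsewhere is a competitor for $\omega$. If a component missed $A$, we could take $u=c$ on it and $u=0$ on the others, a contradiction.

(c) Let $u$ be plurisubharmonic on $U\times V$ with $u\le0$ q.e. on $C$. For q.e. $a\in A\cap U$ we have $u(a,\cdot)\le0$ q.e. on $B\cap V$, hence on all of $B\cap V$. For fixed $b\in B\cap V$ it follows in the same way that $u(\cdot,b)\le0$ on $A\cap U$.

(d) (Cf. [Jar-Pfl 2001], Lemmas 4 and 5.) Let $u$ be a competitor for $\omega_{A_K,\Omega_K(c)}$, and number the elements of $K$ as $1,2,\dots$. We claim that $cu(z)\le\sum_{j\le m}\omega_j(z_j)$ whenever $z_j\in A_j$ for all $j>m$. This is clear for $m=0$. For the inductive step put $s:=\sum_{j<m}\omega_j(z_j)$ and apply (b) to $cu-s$, as a function of $z_m$ on $\{\omega_m<c-s\}$.

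By (b), a point of $\Omega_K(c)$ or $\widehat X$ can be moved inside that set, one coordinate at a time, into the product of the $A_j$. Any two points of this product are joined within the classical cross. This gives the assertions on connectedness. The inclusion follows from $\rho(t)\le\sum t_j$, and from $\rho(t)\le\max t_j$ for $t$ supported in a set $J\in\mathcal J$. $\square$

To prove all assertions of the Main Theorem together, we work in Sections 2–5 in either of two settings.

**(I)** $Z$ is a complex space with PHP, and *small* means closed and pluripolar.

**(II)** $Z$ is the product of an arbitrary family of spaces with HEP, a mapping into $Z$ being holomorphic if all its coordinates are. *Small* has one fixed meaning out of three: closed and pluripolar, closed and thin, or empty.

Let $\mathcal Q(\Omega)$ be the set of mappings into $Z$ holomorphic outside a small set, with $S(F)$ minimal as before. Then $\mathcal Q$ is a sheaf, and its sections can be pulled back by submersions. It satisfies the *identity principle*: two sections over a connected manifold coincide if they agree on a non-pluripolar set of common regular points.

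If $\Omega\subset D\times G$ and $F\in\mathcal Q(\Omega)$, then $S(F)_a$ is small for q.e. $a$. For such $a$ the slice $F(a,\cdot)\in\mathcal Q(\Omega_a)$ is defined, and an equation $F(a,\cdot)=g$ is understood to include this. We often use the following observation:
$$\text{if }F(a,\cdot)=g\text{ and }F\text{ is regular at }(a,w),\text{ then }g\text{ is regular at }w\text{ and }g(w)=F(a,w).\tag2$$

In both settings $Z$ has a countable open covering $(O_k)$ such that Theorem 3(a) holds for mappings into each $O_k$. In (I) take open sets isomorphic to analytic subsets of polydiscs, for which the statement reduces to the scalar case. In (II) take $Z$ itself. In every manifold we fix a countable base of coordinate balls, called *basic*.

**Lemma 5.** *Every connected component $R$ of the étalé space of $\mathcal Q$ over $\mathbb C^n$, $n\ge2$, is Stein. Consequently, if $W\subset W'\subset\mathbb C^n$ are domains and all holomorphic functions on $W$ extend to $W'$, then all elements of $\mathcal Q(W)$ extend to $\mathcal Q(W')$.*

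*Proof.* The argument is classical for holomorphic mappings (cf. [Shi 1971]). To deduce the second assertion from the first, embed $R$ as a closed submanifold of some $\mathbb C^m$. A section $W\to R$ extends to a holomorphic mapping $W'\to\mathbb C^m$. By the identity theorem, the extension has values in $R$ and is a section.

By the identity principle, $R$ is Hausdorff, so it is a Riemann domain. By the Docquier–Grauert criterion [Doc-Gra 1960], it is Stein provided that sections of $\mathcal Q$ extend from Hartogs figures to polydiscs. This is the hypothesis in (I), and also in (II) when "small" means empty. In the two remaining cases, apply the second assertion for holomorphic mappings to the domains $H\setminus S(F)\subset\Delta^n\setminus\widehat S$ given by Theorem 3(c),(d). $\square$

In particular, HEP implies PHP. The next lemma is related to the closedness lemma in §3 of [Jar-Pfl 2006].

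**Lemma 6.** *Let $U,G$ be connected manifolds, $A\subset U$ locally pluriregular, and $\varnothing\neq V\subset G$ open. Let $F\in\mathcal Q(U\times V)$ and $g_a\in\mathcal Q(G)$ satisfy $F(a,\cdot)=g_a$ on $V$ for all $a\in A$. Then there is $A'\subset A$, with $A\setminus A'$ pluripolar, such that for $a\in A'$ and $w\in G\setminus S(g_a)$ the following holds:*

(∗) *there is a holomorphic mapping $F_1$ on a neighborhood $U_1\times V_1$ of $(a,w)$ with $F_1(a',\cdot)=g_{a'}$ on $V_1$ for all $a'\in A\cap U_1$.*

By the identity principle, the germ of $F_1$ at $(a,w)$ is unique.

*Proof.* For a basic ball $W\subset G$, let $A_{W,k}$ be the set of $a\in A$ such that $g_a$ is regular on $W$ and $g_a(W)\subset O_k$. Put
$$A':=A\setminus\bigcup_{W,k}(A_{W,k}\setminus A_{W,k}^*).$$
Fix $a\in A'$. The set $\Theta$ of points $w$ satisfying (∗) is open and contains $V\setminus S(F)_a$. It suffices to show that $\Theta$ is closed in the connected set $G\setminus S(g_a)$.

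Let $w_0\in\overline\Theta\setminus S(g_a)$. Choose $W\ni w_0$ and $k$ with $a\in A_{W,k}$, and take $w\in\Theta\cap W$. In (∗) for $w$ we may assume that $U_1$ and $V_1\subset W$ are balls and that $F_1$ has values in $O_k$. The set $C:=A_{W,k}\cap A_{W,k}^*\cap U_1$ is locally pluriregular and contains $a$. Together, $F_1$ and the $g_{a'}$ define a separately holomorphic mapping
$$(C\times W)\cup(U_1\times V_1)\longrightarrow O_k.$$
By Theorem 3(a), $F_1$ extends holomorphically to a neighborhood of $\{a\}\times W$. This neighborhood contains a product $U_2\times W'$, where $a\in U_2$ and $W'\Subset W$ is a ball containing $w$ and $w_0$. For every $a'\in A\cap U_2$ the slice of the extension equals $g_{a'}$ near $w$, hence on $W'$. Thus $w_0\in\Theta$. $\square$

## 3. The case of open crosses.

The use of Poletsky discs in cross theorems is due to Nguyên [Ngu 2005]. Here they reduce the problem to Bochner's tube theorem.

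**Proposition 7.** *If the sets $A_j$ are open, then every $F\in\mathcal Q(X)$ extends to an element of $\mathcal Q(\widehat X)$.*

A *model* for $(A_j,D_j)$ consists of a holomorphic submersion $\Phi_j:\Delta\times\Delta^{k_j}\to D_j$, a proper holomorphic mapping $\pi_j$ of $\Delta$ onto the strip $\{0<\operatorname{Re}<1\}$, and a number $\varepsilon_j\in(0,1)$, such that
$$\Phi_j(\{u_j<\varepsilon_j\})\subset A_j,\qquad\text{where } u_j(\zeta,\eta):=\operatorname{Re}\pi_j(\zeta).$$

**Step 1.** *If $\omega_j(z)<t<1$, there is a model with $\Phi_j(0)=z$ and $u_j(0)<t$.*

*Proof of Step 1.* Take $\varphi$ from Theorem 3(e). Choose a finite union $\Gamma\ne\partial\Delta$ of disjoint non-degenerate closed arcs in $\partial\Delta\cap\varphi^{-1}(A_j)$ whose complement has normalized length less than $t$. Let $\operatorname{Re}\pi_j$ be the Poisson integral of the characteristic function of $\partial\Delta\setminus\Gamma$. At the endpoints of the arcs $|\operatorname{Im}\pi_j|\to\infty$, and at all other boundary points $\operatorname{Re}\pi_j$ tends to $0$ or $1$. Hence $\pi_j$ is proper. For small $\varepsilon_j$, the closure of $\{\operatorname{Re}\pi_j<\varepsilon_j\}$ lies in $\varphi^{-1}(A_j)$.

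Apply Theorem 3(f) to the graph of $\varphi$ in $\mathbb C\times D_j$, over a disc of radius greater than $1$. Composing with the projection onto $D_j$ and rescaling $\eta$ gives $\Phi_j$. $\square$

**Step 2.** *Fix a model for each $j$. Put $\Phi:=\Phi_1\times\dots\times\Phi_N$, $u:=(u_1,\dots,u_N)$, and*
$$W:=\bigcup_{J\in\mathcal J}\{u_j<\varepsilon_j\text{ for all }j\notin J\}\subset\Phi^{-1}(X).$$
*Then $F\circ\Phi|_W$ extends to a section $F_\Phi$ of $\mathcal Q$ over $W\cup\{\rho(u)<1\}$.*

*Proof of Step 2.* We have $W=u^{-1}(\Lambda)$ for the domain
$$\Lambda:=\bigcup_{J\in\mathcal J}\{t\in(0,1)^N:t_j<\varepsilon_j\text{ for }j\notin J\}.$$
Put $W':=u^{-1}(\operatorname{conv}\Lambda)$. Being a cross, $W$ is connected. Since $\pi:=\pi_1\times\dots\times\pi_N$ is proper, every component of $W'$ meets $W$. So $W'$ is connected.

After a conformal mapping of the strip onto $\Delta$, the mapping $\pi_j$ becomes a finite Blaschke product, say of degree $d_j$. Its fiber over $w$ is therefore the zero set of a monic polynomial of degree $d_j$ with coefficients holomorphic in $w$. Weierstrass division by these polynomials, one variable at a time, represents any $g\in\mathcal O(W)$ as
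$$g(\zeta,\eta)=\sum_{0\le\alpha_j<d_j}\zeta^\alpha\,g_\alpha(\pi(\zeta),\eta).$$
The $g_\alpha$ are first defined over small polydiscs in $\Lambda+i\mathbb R^N$. They are unique, since a generic fiber of $\pi$ is a $d_1\times\dots\times d_N$ grid. So they glue to holomorphic functions on $(\Lambda+i\mathbb R^N)\times\Delta^{k_1+\dots+k_N}$. The polydisc is biholomorphic to a convex tube, so Bochner's theorem extends the $g_\alpha$ over $\operatorname{conv}\Lambda$. Thus $g$ extends to $W'$. By Lemma 5, so does $F\circ\Phi$.

It remains to check that $t\in\operatorname{conv}\Lambda$ if $t\in(0,1)^N$ and $\rho(t)<1$. Choose $\lambda_J>0$ with $\sum\lambda_J=1$ and $s_j:=\sum_{J\ni j}\lambda_J>t_j$ for all $j$. Put $t^J_j:=\delta$ for $j\notin J$, and $t^J_j:=(t_j-\delta(1-s_j))/s_j$ for $j\in J$. Then $t=\sum\lambda_Jt^J$, and $t^J\in\Lambda$ for small $\delta>0$. $\square$

**Step 3.** *If $\rho(u(x))<1$, the germ of $F_\Phi$ at $x$ is the pull-back of a germ at $\Phi(x)$. This germ depends only on the point $\Phi(x)$.*

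*Proof of Step 3.* Let $x,x'$ be points of two systems of models, with $\Phi(x)=\Phi'(x')$, $\rho(u(x))<1$ and $\rho(u'(x'))<1$.

Suppose first that the models and the points differ at most in the $j$-th factor. Choose $c\in(0,1)^N$ with $\rho(c)<1$ whose coordinates exceed those of $u(x)$ and $u'(x')$. For $i\ne j$ let $Y_i$ be the component of $\{u_i<c_i\}$ containing $x_i$. By properness of $\pi_i$, it meets $\{u_i<\varepsilon_i\}$. Take local coordinates $(z,v)$ near $x_j$ and $(z,v')$ near $x_j'$ in which $\Phi_j$ and $\Phi'_j$ are the projections onto $z$. Regard
$$F_\Phi((z,v),y)\quad\text{and}\quad F_{\Phi'}((z,v'),y)$$
as sections in the variables $(z,v,v',y)$, where $(z,v,v')$ ranges over a small polydisc and $y\in\prod_{i\ne j}Y_i$. Where $u_i(y_i)<\varepsilon_i$ for all $i\ne j$, both equal $F(z,(\Phi_i(y_i))_{i\ne j})$. Hence they coincide.

Taking $\Phi'=\Phi$ and $x'=x$, we see that $F_\Phi$ does not depend on $v$ near $x$. As this holds for every $j$, its germ is a pull-back. In general, the equality shows that $x$ and $x'$ give the same germ.

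For arbitrary $x,x'$, choose in each factor whichever of the two pairs (model, point) has the smaller value of $u_j$. The resulting point is reached from both $x$ and $x'$ by changing one factor at a time without increasing $u$. So the case already treated applies. $\square$

By Steps 1 and 3 these germs define a section over $\widehat X$. It equals $F$ on a non-empty open subset of $A_1\times\dots\times A_N$, hence on the connected set $X$. Proposition 7 is proved.

## 4. The case of two-fold crosses.

We first assume that one branch is open and already carries a section of $\mathcal Q$.

**Proposition 8.** *Under the assumptions of Lemma 6, $F$ extends to a section of $\mathcal Q$ over*
$$\widehat Y:=\{(z,w)\in U\times G:\ \omega_{A,U}(z)+\omega_{V,G}(w)<1\}.$$
*The extension satisfies $F(a,\cdot)=g_a$ on $G$ for q.e. $a\in A$.*

The last assertion follows from the first by the identity principle.

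**Step 1.** *The proposition holds if $U$ and $V\subset G$ are Euclidean balls.*

*Proof of Step 1.* Take $A'$ from Lemma 6. Let $B$ be the set of $b\in V$ over which the fiber of $S(F)$ is small. Put
$$Y:=(A'\times G)\cup(U\times B),\qquad M:=(S(F)\cap Y)\cup\bigcup_{a\in A'}\{a\}\times S(g_a).$$
The envelope of the cross $Y$ is $\widehat Y$. By (2), $M\cap(U\times V)\subset S(F)$.

Let $a\in A'$ and $w\notin S(g_a)$, and choose balls $U_1,V_1$ in (∗). By the identity principle, $F_1=F$ on $(U_1\times V_1)\cap(U\times V)$. So $U_1\times V_1$ meets neither $S(F)$ nor any of the sets $\{a'\}\times S(g_{a'})$. It follows that $M$ is relatively closed in $Y$, that its vertical fibers are the sets $S(g_a)$, and that its horizontal fibers are those of $S(F)$. All of these are small.

Assign to each point of $Y\setminus M$ the germ of $F$ or of $F_1$ at that point. This defines a mapping $\sigma$ into an étalé space: that of $\mathcal Q$ in setting (I), and that of holomorphic mappings in setting (II). The mapping $\sigma$ is separately holomorphic and lifts the inclusion. Its values lie in one component $R$, because $(U\times V)\setminus S(F)$ and all the sets $G\setminus S(g_a)$ are connected.

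By Lemma 5, $R$ is a closed submanifold of some $\mathbb C^m$. Apply Theorem 3(b) to the coordinates of $\sigma$, or Theorem 3(a) if "small" means empty. We obtain a small set $\widehat M\subset\widehat Y$ and a holomorphic mapping $\widehat\sigma:\widehat Y\setminus\widehat M\to\mathbb C^m$. On a non-pluripolar subset of $(U\times V)\setminus(S(F)\cup\widehat M)$, hence on all of it, $\widehat\sigma$ gives the germs of $F$. By the identity theorem, $\widehat\sigma$ is a section of $R$.

In setting (II) this section is a holomorphic mapping on $\widehat Y\setminus\widehat M$. In setting (I) it is an element of $\mathcal Q(\widehat Y\setminus\widehat M)$, and the union of its singular set with $\widehat M$ is closed and pluripolar in $\widehat Y$. Either way it is the required extension. $\square$

**Step 2.** *The proposition holds in general.*

*Proof of Step 2.* Fix $a\in A$. Call $w\in G$ *good* if there is a section of $\mathcal Q$ on a product neighborhood of $(a,w)$ whose slices equal $g_{a'}$ for q.e. $a'\in A$ near $a$. The points of $V$ are good. By Step 1, a coordinate ball that contains a good point consists of good points. So all points of $G$ are good.

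Let $G'\Subset G$ be a domain meeting $V$. Cover $\overline{G'}$ by finitely many of these neighborhoods and use the identity principle. We get a ball $U_a\ni a$ and a section over $U_a\times G'$ that equals $F$ on $U_a\times(V\cap G')$. The sections for different $a$ agree on overlaps, since every component of an overlap meets $U\times V$.

Put $W:=\bigcup_{a\in A}U_a$. We have extended $F$ to the open cross $(W\times G')\cup(U\times(V\cap G'))$. Since $\omega_{W,U}\le\omega_{A,U}$, Proposition 7 extends it to $\{\omega_{A,U}+\omega_{V\cap G',G'}<1\}$. These sets are connected and increase to $\widehat Y$ as $G'\nearrow G$, so the extensions glue. $\square$

We now drop every assumption of joint regularity.

**Proposition 9.** *Let $A\subset D$ and $B\subset G$ be locally pluriregular subsets of connected manifolds. Let $g_a\in\mathcal Q(G)$ for $a\in A$, and $h_b\in\mathcal Q(D)$ for $b\in B$. Assume that for each $a\in A$ the set*
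$$E_a:=\{b\in B:\ b\notin S(g_a),\ a\notin S(h_b),\ g_a(b)\ne h_b(a)\}$$
*is pluripolar. Then there is a section $F$ of $\mathcal Q$ over $\{\omega_{A,D}+\omega_{B,G}<1\}$ with $F(a,\cdot)=g_a$ for q.e. $a\in A$ and $F(\cdot,b)=h_b$ for q.e. $b\in B$.*

**Step 1.** *Let $\chi$ be the identity of $Z$ in setting (I), or the projection onto a factor in setting (II). There is a pluripolar set $B_\chi$ such that $\chi(g_a(b))=\chi(h_b(a))$ for all $a\in A$, $b\in B\setminus B_\chi$ with $b\notin S(g_a)$ and $a\notin S(h_b)$.*

*Proof of Step 1.* Let $W$ run over the basic balls of $D$, and $O$ over a countable base of the target of $\chi$. Let $B_{W,O}$ be the set of $b\in B$ such that $h_b$ is regular on $W$ and $\chi(h_b(W))\subset O$. Put $B_\chi:=\bigcup(B_{W,O}\setminus B_{W,O}^*)$.

Suppose that the assertion fails at $(a,b)$. Choose $W\ni a$ and $O$ with $b\in B_{W,O}$ and $\chi(g_a(b))\notin\overline O$. Since $b\in B_{W,O}^*$, there are points $b_\nu\in B_{W,O}\setminus(E_a\cup S(g_a))$ converging to $b$. Then $\chi(g_a(b_\nu))=\chi(h_{b_\nu}(a))\in O$, which contradicts the continuity of $g_a$ at $b$. $\square$

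**Step 2.** *There are balls $U_0\subset D$, $V_0\subset G$, a locally pluriregular set $A_0\subset A\cap U_0$, and a holomorphic mapping $F_0$ on $U_0\times V_0$ with $F_0(a,\cdot)=g_a$ on $V_0$ for all $a\in A_0$.*

*Proof of Step 2.* In setting (I), first delete $B_\chi$ from $B$.

Each $g_a$ is regular at some point of $B$. By countability there are a basic ball $V$ meeting $B$, an index $k$, and a locally pluriregular set $A'\subset A$ such that $g_a$ maps $V$ holomorphically into $O_k$ for all $a\in A'$.

Each $h_b$ with $b\in B\cap V$ is regular at some point $a\in A'$, and $h_b(a)\in O_k$. Indeed, $h_b(a)=g_a(b)$ in setting (I), while $O_k=Z$ in setting (II). By countability again, there are a basic ball $U$ meeting $A'$ and a locally pluriregular set $B'\subset B\cap V$ such that $h_b$ maps $U$ holomorphically into $O_k$ for all $b\in B'$.

By Step 1, the mappings $\chi\circ g_a$ and $\chi\circ h_b$ define a separately holomorphic mapping on the cross
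$$((A'\cap U)\times V)\cup(U\times(B'\setminus B_\chi)).$$
By Theorem 3(a) it extends to the envelope of this cross, which does not depend on $\chi$. Take $U_0\times V_0$ in this envelope, centered at a point of $(A'\cap U)\times V$, and put $A_0:=A'\cap U_0$. $\square$

**Step 3.** *The proposition holds.*

*Proof of Step 3.* Fix domains $D'\Subset D$ and $G'\Subset G$ meeting $A$ and $B$, respectively. We apply Proposition 8 three times.

The first application, to $F_0$, gives a ball $U_1$, a locally pluriregular set $A''\subset A\cap U_1$, and $F_1\in\mathcal Q(U_1\times G')$ with $F_1(a,\cdot)=g_a$ for $a\in A''$. Let $C$ be a countable dense subset of $A''$. Take $b\in B\cap G'$ outside $\bigcup_{a\in C}E_a$ and such that the slice $F_1(\cdot,b)$ is defined. Consider the open set of points $z\in U_1$ with $(z,b)\notin S(F_1)$ and $z\notin S(h_b)$. On it, $F_1(\cdot,b)$ and $h_b$ agree at the points of $C$ by (2), hence at the points of $A''$ by continuity. Thus $F_1(\cdot,b)=h_b$ on $U_1$ for q.e. $b\in B\cap G'$.

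The second application, with the variables interchanged, extends $F_1$ to a section $F_2$ over $\{\omega_{U_1,D}+\omega_{B\cap G',G'}<1\}$, with $F_2(\cdot,b)=h_b$ for q.e. $b\in B\cap G'$. For small $\delta>0$ this set contains $D'\times V'$, where $V':=\{\omega_{B\cap G',G'}<\delta\}$. Let $a\in A\cap D'$ be such that the slice $F_2(a,\cdot)$ is defined. By (2) and the hypothesis,
$$F_2(a,b)=h_b(a)=g_a(b)\quad\text{for q.e. }b\in B\cap G'.$$
Every component of $V'$ meets $B$, so $F_2(a,\cdot)=g_a$ on $V'$.

The third application extends $F_2|_{D'\times V'}$ to $\{\omega_{A\cap D',D'}+\omega_{V',G'}<1\}$. Since $V'\supset B\cap G'$, this set contains the domain $\{\omega_{A\cap D',D'}+\omega_{B\cap G',G'}<1\}$. On that domain the extension has the required slices and is determined by them. Let $D'\nearrow D$ and $G'\nearrow G$, and glue. $\square$

## 5. Proof of Theorem 1 and of the Main Theorem.

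We prove Theorem 1 in both settings (I) and (II). Uniqueness follows from the identity principle.

Choose pluripolar sets $\Sigma_J\subset A^J$ outside which $g_{J,a}$ is given and $E_{J,a}$ is pluripolar. For $a\in A^J\setminus\Sigma_J$ and $z\notin S(g_{J,a})$ write $f_J(z,a):=g_{J,a}(z)$. At other points $f_J$ is undefined.

Put $P^0:=\bigcup_JD_J\times\Sigma_J$. Obtain $P^{\nu+1}$ from $P^\nu$ by adding all the sets $D_K\times\{t\}$, with $\varnothing\ne K\subsetneq\{1,\dots,N\}$ and $t\in D^K$, on which the trace of $P^\nu$ is not pluripolar. Then $P:=\bigcup_\nu P^\nu$ is pluripolar, and each fiber $P_t\subset D_K$ is either pluripolar or equal to $D_K$.

Call $t\in A^K$ *admissible* if $P_t$ is pluripolar. For $K=\{1,\dots,N\}$ the empty tuple is admissible. An admissible $a\in A^J$ does not belong to $\Sigma_J$.

Let $J_1,\dots,J_m$ be a minimal subcovering of $\mathcal J$.

**Step 1.** *Let $1\le r\le m$ and $K:=J_1\cup\dots\cup J_r$. For every admissible $t\in A^K$ there is $F_t\in\mathcal Q(\Omega_K)$ such that $f_{J_r}(z,t)$ is defined and equals $F_t(z)$ for all $z\in A_K\setminus(P_t\cup S(F_t))$.*

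*Proof of Step 1.* For $r=1$ take $F_t:=g_{J_1,t}$. Assume the assertion for some $r<m$. Put $J:=J_{r+1}$ and $L:=J\setminus K$, and fix an admissible $t\in A^{K\cup J}$. Write the points of $D_{K\cup J}$ as
$$(x,s,y)\in D_{K\setminus J}\times D_{K\cap J}\times D_L .$$
By minimality, $K\setminus J$ and $L$ are non-empty. If $K\cap J=\varnothing$, the variable $s$ is omitted.

Let $B$ be the set of $y\in A_L$ for which $(y,t)$ is admissible. Then $A_L\setminus B$ is pluripolar. For $y\in B$ put $h_y:=F_{(y,t)}\in\mathcal Q(\Omega_K)$.

Let $C$ be the set of $(x,s)\in A_K$ such that:

- $(x,t)$ is admissible;
- the fiber of $P\cup E$ over $(x,s,t)$ is pluripolar;
- the slice $g_{(x,s)}:=g_{J,(x,t)}(s,\cdot)\in\mathcal Q(D_L)$ is defined.

For q.e. $x\in A_{K\setminus J}$ these conditions hold for q.e. $s\in A_{K\cap J}$. By Lemma 4(c),(d), $C$ is locally pluriregular and $\omega_{C,\Omega_K}\le\sum_{j\in K}\omega_j$. Similarly, $\omega_{B,D_L}\le\sum_{j\in L}\omega_j$ on $\Omega_L$.

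Fix $(x,s)\in C$. For q.e. $y\in B$ the point $p:=(x,s,y,t)$ lies outside $P\cup E$, and $f_J(p)$ is defined. If, moreover, $h_y$ is regular at $(x,s)$, the inductive hypothesis gives
$$h_y(x,s)=f_{J_r}(p)=f_J(p)=g_{(x,s)}(y).$$
So Proposition 9 applies to $C\subset\Omega_K$ and $B\subset D_L$. By restriction it yields $F_t\in\mathcal Q(\Omega_{K\cup J})$ with $F_t(\cdot,y)=h_y$ for q.e. $y\in B$.

Now let $(x,s,y)\in A_{K\cup J}\setminus(P_t\cup S(F_t))$. Then $P_{(x,t)}\ne D_J$, so $(x,t)$ is admissible. Choose a ball $W\subset D_J$ around $(s,y)$ such that $F_t$ is regular on $\{x\}\times W$. For q.e. $(s',y')\in A_J\cap W$ we have $y'\in B$ and $F_t(\cdot,y')=h_{y'}$, the point $p':=(x,s',y',t)$ lies outside $P\cup E$, and $f_J(p')$ is defined. By (2), $h_{y'}$ is regular at $(x,s')$, so
$$F_t(x,s',y')=h_{y'}(x,s')=f_{J_r}(p')=f_J(p').$$
By the identity principle, $F_t(x,\cdot)=g_{J,(x,t)}$ on $W$. Hence $f_J(x,s,y,t)$ is defined and equals $F_t(x,s,y)$. $\square$

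For $r=m$ we obtain a section $F$ over $\Omega:=\{\sum_j\omega_j<1\}$ that equals $f_{J_m}$ on $(A_1\times\dots\times A_N)\setminus(P\cup S(F))$. Let $J\in\mathcal J$. For q.e. $a\in A^J$ the fiber of $P\cup S(F)\cup E$ over $a$ is pluripolar, so $F(\cdot,a)=g_{J,a}$ q.e. on $A_J$. Since $\Omega_J$ is connected,
$$F(\cdot,a)=g_{J,a}\ \text{ on }\Omega_J,\qquad\text{for each }J\in\mathcal J\text{ and q.e. }a\in A^J.\tag3$$

**Step 2.** *The section $F$ extends to $\widehat X$ and has the properties stated in Theorem 1.*

*Proof of Step 2.* For $J\in\mathcal J$ put $V_J:=\Omega_J(1/2)$, and let $J^c$ be the complement of $J$. By (3), we can apply Proposition 8 over each component of $\Omega_{J^c}(1/2)$. In view of Lemma 4(d), it extends $F$ from $V_J\times\Omega_{J^c}(1/2)$ to a section $F_J$ over
$$\Big\{\omega_{V_J,D_J}+2\sum_{j\notin J}\omega_j<1\Big\}.$$

Fix domains $D_j'\Subset D_j$ meeting $A_j$, and put $U_j:=D_j'\cap\{\omega_j<\delta\}$. For small $\delta>0$, each $F_J$ is defined on $D_J'\times\prod_{j\notin J}U_j$ and equals $F$ on $\prod_jU_j$. Every component of the intersection of two of these branches meets $\prod_jU_j$. So the $F_J$ glue to a section over the open cross built from the sets $U_j\subset D_j'$.

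Since $U_j\supset A_j\cap D'_j$, Proposition 7 extends this section to the domain
$$\{\rho(\omega_{A_1\cap D_1',D_1'},\dots,\omega_{A_N\cap D_N',D_N'})<1\}.$$
These domains increase to $\widehat X$ as $D_j'\nearrow D_j$. The extensions glue to an element of $\mathcal Q(\widehat X)$ extending $F$, which we again call $F$. By (3), $F(\cdot,a)=g_{J,a}$ on $D_J$ for q.e. $a$, and so $S(g_{J,a})\subset S(F)_{J,a}$.

For the opposite inclusion, cover $A^J$ by countably many balls $U$, each admitting a ball $V\subset D_J$ with $V\times U\subset\widehat X$, and apply Lemma 6. For q.e. $a$ and every $z\notin S(g_{J,a})$, the holomorphic germ given by (∗) coincides with the germ of $F$ at $(z,a)$, by the identity principle. Thus $(z,a)\notin S(F)$. $\square$

**Step 3.** *The Main Theorem holds.*

*Proof of Step 3.* On each leaf of $T$, the mapping $f(\cdot,a)$ defines $g_{J,a}\in\mathcal Q(D_J)$ with $S(g_{J,a})\subset M_{J,a}$. Moreover $E\subset M$. Apply Theorem 1 in setting (I). Put $\widehat f:=F$ and $\widehat M:=S(F)$, and let $T'$ consist of the leaves of $T$ on which the conclusion of Theorem 1 holds. The extension is unique because $T'\setminus M$ is not pluripolar.

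Now let $Z$ have HEP, and use setting (II). For (b), apply the same argument to the single mapping whose coordinates are all the mappings $f$ under consideration. It is separately holomorphic because the fibers of $M$ are closed.

For (a), let "small" mean closed and thin, or empty, respectively. In the thin case, Theorem 3(d), Lemma 5 for holomorphic mappings, and the minimality of $S(F)$ show that $\widehat M$ is locally empty or analytic of pure codimension one.

For (c), let $(z,a)\notin M$ lie on a leaf $D_J\times\{a\}$ of $T$. Choose $b\in A_J\setminus M_{J,a}$ and a domain $G\Subset D_J\setminus M_{J,a}$ containing $z$ and $b$. A small classical cross centered at $(b,a)$ lies in $X\setminus M_0$. By Theorem 3(a) there is a holomorphic mapping $F_0$ on a product of balls $V\times U\ni(b,a)$ that equals $f$ at the points of $A_1\times\dots\times A_N$ in $V\times U$.

Shrink the balls so that $V\subset G$ and $G\times(A^J\cap U)$ misses $M_0$. Then $F_0(\cdot,a')=f(\cdot,a')$ on $V$ for $a'\in A^J\cap U$. Proposition 8, with "small" meaning empty, extends $F_0$ holomorphically to a connected neighborhood of $G\times\{a\}$ in $\widehat X$. By the identity principle the extension coincides with $F$, and it equals $f$ on $G\times\{a\}$. Thus $(z,a)\notin\widehat M$ and $\widehat f(z,a)=f(z,a)$. $\square$

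## 6. Proof of Theorem 2.

(a) A Hartogs figure $H$ is a two-fold cross with envelope $\Delta^n$. If $F\in\mathcal Q(H,Z)$, the leaves on which the trace of $S(F)$ is pluripolar form a generalized cross $T$. Apply the assertion of the Main Theorem with $M:=S(F)\cap T$.

(b) Spaces with HEP were dealt with in Lemma 5.

Let $Z$ have PHP, let $Z'\subset Z$ be a closed subspace, and let $F\in\mathcal Q(\Delta^n,Z)$. The analytic set $F^{-1}(Z')$ is either all of $\Delta^n\setminus S(F)$, or its union with $S(F)$ is closed and pluripolar. So PHP passes to $Z'$ and to $Z\setminus Z'$.

For the remaining cases we use two theorems of Ivashkovich. A meromorphic mapping $H\to Z$ extends meromorphically to $\Delta^n$ if $Z$ is a compact Kähler manifold [Iva 1992]. It extends meromorphically to the complement of an analytic set of codimension at least two if $Z$ is a compact complex surface [Iva 2004].

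Let $\mathcal Q_0$ be the sheaf on $\mathbb C^n$ of mappings holomorphic outside a closed pluripolar set of zero $(2n-2)$-dimensional Hausdorff measure. Indeterminacy sets have codimension at least two. Hence, in both cases, every *holomorphic* mapping $H\to Z$ extends to an element of $\mathcal Q_0(\Delta^n)$.

It suffices to show that each component $p:R\to\mathbb C^n$ of the étalé space of $\mathcal Q_0$ is Stein. Indeed, as in Lemma 5, a holomorphic mapping on $H\setminus S$ then extends to a section of $\mathcal Q_0$ over the domain $\Delta^n\setminus\widehat S$ of Theorem 3(c), and hence to an element of $\mathcal Q(\Delta^n,Z)$.

Let $S_R\subset R$ be the closed, nowhere dense set of non-holomorphic germs. Its $(2n-2)$-dimensional measure is zero. Let $d$ be the Euclidean boundary distance of $R$; we may assume that it is finite, and thus continuous. Fix $x\in R\setminus S_R$, a vector $\xi$ with $0<|\xi|<d(x)$, and a polynomial $q$ with $|e^{q(\zeta)}|<d(x+\zeta\xi)$ for $|\zeta|=1$. We claim that
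$$|e^{q(0)}|\le d(x).\tag4$$

Let $v$ be a unit vector. Consider the points $(x+\zeta\xi)+\tau e^{q(\zeta)}v\in R$, where $(\tau,\zeta)$ ranges over
$$\Gamma:=(\{0\}\times\overline\Delta)\cup([0,1]\times\partial\Delta).$$
If one of them is a point $s\in S_R$, then $\zeta\ne0$ and $\xi=(p(s)-p(x)-\tau e^{q(\zeta)}v)/\zeta$. Since $\Gamma$ has real dimension two, such vectors $\xi$ form a Lebesgue null set. After a small change of $\xi$, which preserves the strict inequalities, we may therefore assume that all these points avoid $S_R$ and that $\xi,v$ are part of a basis $\xi,v,e_3,\dots,e_n$.

The automorphism
$$\Psi(\tau,\eta,\zeta):=p(x)+\zeta\xi+\tau e^{q(\zeta)}v+\sum_k\eta_ke_k$$
of $\mathbb C^n$ then lifts to $R\setminus S_R$ near $\{\eta=0,\ (\tau,\zeta)\in\Gamma\}$. So it defines a holomorphic mapping into $Z$ on a neighborhood of that set. This neighborhood contains a biholomorphic copy of a Hartogs figure with envelope $W\times\{|\zeta|<1+\varepsilon\}$, where $W$ is a product of convex planar domains containing $[0,1]\times\{0\}$. Extending the mapping to this envelope, we see that the segment from $p(x)$ to $p(x)+e^{q(0)}v$ lifts to $R$ starting at $x$. As $v$ was arbitrary, (4) follows.

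Thus $-\log d$ satisfies the sub-mean value inequality on small circles in complex lines centered outside $S_R$. By continuity it is plurisubharmonic on $R$. By Oka's theorem, $R$ is Stein. $\square$
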